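\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[letterpaper, centering]{geometry}

\def\K{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\FF{{\mathcal F}}
\def\GG{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\II{{\mathcal I}}
\def\JJ{{\mathcal J}}
\def\KK{{\mathcal K}}
\def\NN{{\mathcal N}}
\def\RR{{\mathcal R}}
\def\Ad{\widehat{A}}
\def\pol{{\underline{l}}}
\def\KA{\mathrm{K}(A)}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Syzygies of Kummer varieties: a correction and a partial proof}
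\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caucci stated that the $m$-th power of an ample line bundle on a Kummer variety has the property $(N_p)$ whenever $m>\frac{p+2}{2}$. We show that the key lemma of his proof is false. By a short and different argument, we prove the statement for products of elliptic curves, for general principally polarized abelian varieties, and for all abelian varieties when $m\geq p+1$. The statement in full generality is neither proved nor disproved here.
\end{abstract}

\maketitle

\setlength{\parskip}{.1 in}

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over an algebraically closed field $\K$, whose characteristic is always assumed to be different from $2$. The $m$-th power of an ample line bundle on $A$ has the Green--Lazarsfeld property $(N_p)$ as soon as $m>p+2$. This was conjectured by Lazarsfeld, and proved by Pareschi \cite{pa} in characteristic zero and by Caucci \cite{ca1} in any characteristic.

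Let $\pi\colon A\to\KA$ be the quotient by the inversion $\iota$, and let $G$ be an ample line bundle on the Kummer variety $\KA$. The class of $\pi^*G$ is twice a polarization $\pol$ of $A$, so one may hope to halve the bound above. The main theorem of \cite{ca2} asserts that
\begin{equation}\label{statement}
G^m \text{ has the property } (N_p) \text{ whenever } m>\frac{p+2}{2}.
\end{equation}

The aim of this paper was a simpler proof of \eqref{statement}, and \emph{we reach it only in part}. The proof in \cite{ca2} turns out to be incorrect. For every principally polarized abelian variety, its key lemma fails whenever $m\leq p+1$, and the vanishing that the proof sets out to establish is also false in general (see \S\ref{gap}). We know of no valid proof of \eqref{statement}, and of no counterexample. What we prove is the following, where $\beta\leq 1$ denotes the basepoint-freeness threshold of Jiang and Pareschi (see \S\ref{threshold}).

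\begin{theorem}\label{main}
Let $m,p\geq 0$ be integers with $m>\frac{p+2}{2}$. Then $G^m$ has the property $(N_p)$ in each of the following cases.
\begin{enumerate}
\item $m\geq p+1$, with $(A,\pol)$ arbitrary.
\item $(A,\pol)$ is the product of any number, possibly zero, of polarized elliptic curves and of a polarized abelian variety $(Y,\pol_Y)$, where $Y$ is a point or $m>(p+1)\,\beta(Y,\pol_Y)$.
\item $(A,\pol)$ is a general member of an irreducible family of polarized abelian varieties that contains a product of polarized elliptic curves.
\end{enumerate}
\end{theorem}

Case (1) gives \eqref{statement} for all $A$ when $p\leq 2$. Case (2) gives it for all $p$ when $\beta(Y,\pol_Y)\leq\frac12$. By the irreducibility of the moduli spaces \cite{fc,bl}, case (3) applies to the general principally polarized abelian variety, and to the general complex abelian variety with a polarization of any given type. What is left open is the range $m\leq p\leq 2m-3$ for the remaining pairs $(A,\pol)$, beginning with $m=p=3$.

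Projective normality for $m\geq2$ is due to Sasaki \cite{sa}. Khaled \cite{kh} and Kempf \cite{ke2} showed that the ideal is generated by quadrics for $m\geq3$, and by quadrics and cubics for $m=2$. The closest earlier work is that of Tirabassi \cite{ti}. Under restrictions on the characteristic, she obtained $(N_p)$ for $m\geq p+2$, and for $m\geq p+1\geq 2$ when the polarization has no base divisor. A second proof of \eqref{statement}, by Jeon and Tirabassi, is mentioned in \cite{ca2}, but the current version of their preprint \cite{jt} is about projective bundles instead.

Case (1) removes both of Tirabassi's restrictions. In particular, \cite[Corollary 1.2]{ca2} is true:

\begin{corollary}
For $m\geq2$, the line bundle $G^m$ embeds $\KA$ as a projectively normal variety whose homogeneous ideal is generated by quadrics.
\end{corollary}

\noindent The bound $p\leq 2m-3$ in case (2) is optimal for every $m\geq 2$ (Remark \ref{sharp}).

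The proof has two ingredients, and uses neither theta groups nor a reduction to principal polarizations. The first is a generic vanishing statement for the kernel bundle, which refines \cite[\S3]{ti}. Like the arguments of Khaled and Tirabassi, it uses Mumford's isogeny $(x,y)\mapsto(x+y,x-y)$, and we apply it to tensor powers as in \cite{pp,ca1,ito}. The second ingredient adds one elliptic factor at a time by studying the Koszul complex over $\PP^1$. It is this step that yields the bound $2m-3$. Filtering kernel bundles over a curve is a known device (see E.~Park \cite{epark} and J.~Park \cite{jpark}). We have not found elsewhere its combination with the nilpotent coefficients of \S\ref{np}.

\section{Kummer varieties: preliminary facts}\label{kummer}

The subscripts $+$ and $-$ denote the even and odd parts under an involution. We write $\II$ for the ideal sheaf of the origin of $A$, and $\mu_b$ for multiplication by $b$. The line bundle corresponding to $\alpha\in\Ad$ is $P_\alpha$, and $\phi_L\colon A\to\Ad$ is the isogeny defined by an ample line bundle $L$.

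By results of Mumford (\cite[\S2]{m1}, \cite[\S23]{m2}; see also \cite[Lemma 1.2]{sa}), we have $\pi^*G\simeq L\otimes\iota^*L$ for an ample line bundle $L$. The involution exchanges the two factors, and acts trivially on the fibres over the $2$-torsion points. The right-hand side depends only on the class $\pol$ of $L$.

From now on $m\geq2$ is fixed, and
\[
\HH=\HH_A:=\pi^*G^m=L^m\otimes\iota^*L^m .
\]
Thus $H^0(\KA,G^{mq})=H^0(A,\HH^q)_+$, and the $\HH$ of a product of polarized abelian varieties is the box product of those of the factors. As $L^m$ is globally generated, the even sections $s\otimes\iota^*s$, for $s\in H^0(A,L^m)$, have no common zero. We therefore get a vector bundle $M$ and an exact sequence
\begin{equation}\label{kernel}
0\to M\to H^0(A,\HH)_+\otimes\OO_A\to\HH\to0 .
\end{equation}

Let $\xi\colon A\times A\to A\times A$ be the isogeny $\xi(x,y)=(x+y,x-y)$. It has degree $4^g$, and the seesaw principle gives
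\begin{equation}\label{xi}
\xi^*(L\boxtimes L)\simeq L^2\boxtimes(L\otimes\iota^*L).
\end{equation}

\begin{lemma}\label{summand}
Put $\JJ=\xi^*(\II\boxtimes\II)$. Then $M$ is a direct summand of $Rp_{1*}(\JJ\otimes p_2^*\HH)$.
\end{lemma}

\begin{proof}
Since $\xi$ is \'etale, $\JJ$ is the ideal of the union of $\Delta^+=\{y=x\}$ and $\Delta^-=\{y=-x\}$. These meet transversally in a copy of the $2$-torsion subgroup $A_2$. Hence the sequence
\[
0\to\JJ\to\OO_{A\times A}\to\OO_{\Delta^+}\oplus\OO_{\Delta^-}\to\OO_{\Delta^+\cap\Delta^-}\to0
\]
is exact, the last map being the difference of the restrictions. After tensoring with $p_2^*\HH$, the last three terms have no higher direct images under $p_1$. So $Rp_{1*}(\JJ\otimes p_2^*\HH)$ is represented by the complex
\[
H^0(A,\HH)\otimes\OO_A\to\HH\oplus\HH\to\HH|_{A_2}.
\]
The involution $1\times\iota$ exchanges the two copies of $\HH$, and consequently acts by $-1$ on the last term. The even part of the complex is $H^0(A,\HH)_+\otimes\OO_A\to\HH$, which is quasi-isomorphic to $M$.
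\end{proof}

Over $\mathbb C$, the next lemma is a case of the decomposition theorem \cite[Theorem 4.3.1]{bl}.

\begin{lemma}\label{split}
Suppose that the base locus of $L$ contains a translate $Z$ of an abelian subvariety $Y$ of codimension one. Then $(A,\pol)$ has a polarized elliptic curve as a direct factor.
\end{lemma}

\begin{proof}
The line bundle $L(-Z)$ is effective and has as many sections as $L$. Let $E$ be the largest abelian subvariety whose translations preserve it, and let $r\colon A\to A/E$ be the quotient. A divisor in $|L(-Z)|$ is numerically trivial on the fibres of $r$, hence is a union of fibres. So $L(-Z)=r^*L'$, and $L'$ is ample by \cite[\S6, Application 1]{m2}. It follows that
\[
\chi(L')=h^0(L')=h^0(L)=\chi(L)=\chi(r^*L')+\chi(L|_Z).
\]
Since $\chi(L|_Z)>0$, we have $E\neq0$, and then $\chi(r^*L')=0$. The line bundle $\OO(Z)|_E\simeq L|_E$ is ample, so $E\to A/Y$ is finite and $E$ is an elliptic curve.

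If $e$ is the length of $E\cap Y$, then $r|_Z$ has degree $e$ and $\chi(L|_Z)=e\,\chi(L')$. Therefore $e=1$. So $A\to A/Y\times A/E$ is an isomorphism, under which $L=\OO(Z)\otimes r^*L'$ is a box product.
\end{proof}

\section{The property $(N_p)$ with nilpotent coefficients}\label{np}

For a finite-dimensional vector space $W$ and a graded $\Sym W$-module $T$, the Koszul cohomology group $K_{i,q}(T)$ of \cite{gr} is the middle cohomology of
\[
\wedge^{i+1}W\otimes T_{q-1}\to\wedge^iW\otimes T_q\to\wedge^{i-1}W\otimes T_{q+1}.
\]
For a commutative graded algebra $R$ with $R_0=\K$ we take $W=R_1$, so that $K_{0,1}(R)=0$. We say that $R$ has the property $(N_p)$ if $K_{i,q}(R)=0$ for all $i\leq p$ and $q\geq2$. For the section algebra of a line bundle, this is the usual condition that the first $p$ steps of the minimal free resolution be linear.

Our induction requires a stronger property.

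\begin{definition}
Let $B\neq0$ be a finite-dimensional commutative $\K$-algebra with an involution, and put
\[
R(A,B)=\K\oplus\bigoplus_{q\geq1}\big(H^0(A,\HH^q)\otimes B\big)_+ .
\]
We say that $(A,\pol)$ has the property $(T_p)$ if $R(A,B)$ has the property $(N_p)$ for every such $B$.
\end{definition}

\noindent Taking $B=\K$, we see that $(T_p)$ implies $(N_p)$ for $G^m$.

\subsection{A sufficient condition}

The following adapts \cite[Proposition 4.1]{ca1}, which rests on an idea of Kempf \cite{ke1}.

\begin{lemma}\label{criterion}
If $H^1(A,M^{\otimes j}\otimes\HH^h)=0$ for $1\leq j\leq p+1$ and $h\geq1$, then $(A,\pol)$ has the property $(T_p)$. In particular, a point has the property $(T_p)$ for every $p$.
\end{lemma}

\begin{proof}
Let $X=A\times\operatorname{Spec}B$ and $W=R(A,B)_1$, and keep the names $M$ and $\HH$ for the pullbacks to $X$. As $W$ contains $H^0(A,\HH)_+$, the map $W\otimes\OO_X\to\HH$ is onto, and its kernel $M_W$ is an extension of a trivial bundle by $M$. Hence $H^1(X,M_W^{\otimes j}\otimes\HH^h)=0$ for $j\leq p+1$ and $h\geq1$. For $j\leq p$, the $\Sym W$-modules $T^j=\bigoplus_{q\geq1}H^0(X,M_W^{\otimes j}\otimes\HH^q)$ thus fit into exact sequences
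\[
0\to T^{j+1}\to W\otimes T^j\to T^j_{\geq2}(1)\to0 .
\]

We show by induction on $i$ that $K_{i,q}(T^j)=0$ for $i+j\leq p$ and $q\geq2$. In the exact sequence
\[
W\otimes K_{i,q-1}(T^j)\to K_{i,q}(T^j_{\geq2})\to K_{i-1,q}(T^{j+1})
\]
the last group vanishes, trivially if $i=0$ and by induction otherwise. The map $K_{i,q}(T^j_{\geq2})\to K_{i,q}(T^j)$ is onto, since the two groups have the same cycles. So the multiplication map $W\otimes K_{i,q-1}(T^j)\to K_{i,q}(T^j)$ is onto. But $W$ annihilates Koszul cohomology, whence $K_{i,q}(T^j)=0$.

Finally, $R(A,B)_{\geq1}=(T^0)_+$ is a direct summand of $T^0$, and the groups $K_{i,q}$ with $q\geq2$ do not involve the degree zero part.
\end{proof}

\section{Generic vanishing on abelian varieties}\label{gv}

For a coherent sheaf $\FF$ on an abelian variety $X$, put
\[
V^i(\FF)=\{\alpha\in\widehat X\mid H^i(X,\FF\otimes P_\alpha)\neq0\}.
\]
The sheaf $\FF$ is $GV$ if $\codim V^i(\FF)\geq i$ for all $i$, and it is $IT(0)$ if $V^i(\FF)=\emptyset$ for all $i>0$. The empty set has infinite codimension. Ample line bundles are $IT(0)$.

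\begin{lemma}\label{parseval}
Let $\FF$ be a coherent sheaf and $\GG$ a vector bundle on $X$ such that
\[
\codim\big(V^k(\FF)\cap-V^l(\GG)\big)\geq k+l\qquad\text{for all }k,l\geq0 .
\]
Then $H^i(X,\FF\otimes\GG)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Let $n=\dim X$, and let $\Phi$ be the Fourier--Mukai transform. Up to a shift by $n$, it takes tensor products to Pontryagin products \cite[(3.7)]{mukai}. Restricting to the origin of $\widehat X$ gives
\[
H^i(X,\FF\otimes\GG)\simeq\mathbb H^{i+n}(\widehat X,\mathcal T),\qquad \mathcal T=\Phi\FF\otimes^{\mathbf L}(-1)^*\Phi\GG .
\]
The derived fibre of $\mathcal T$ at $\alpha$ is $R\Gamma(\FF\otimes P_\alpha)\otimes R\Gamma(\GG\otimes P_{-\alpha})$. By Nakayama's lemma, the $j$-th cohomology sheaf of $\mathcal T$ is supported on the union of the sets $V^k(\FF)\cap-V^l(\GG)$ with $k+l\geq j$. This union has dimension at most $n-j$, so $\mathcal T$ has no hypercohomology in degrees above $n$.
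\end{proof}

Applying the lemma to $\FF$ and to all twists $\GG\otimes P_\alpha$, we obtain two known facts. The first is \cite[Proposition 3.1]{pp}; for the second, compare \cite[\S6]{ito}.

\begin{corollary}\label{tensor}
Let $\FF$ and $\GG$ be vector bundles on $X$.
\begin{enumerate}
\item If $\FF$ is $GV$ and $\GG$ is $IT(0)$, then $\FF\otimes\GG$ is $IT(0)$.
\item If $\codim V^1(\FF)\geq2$ and $V^i(\FF)=\emptyset$ for $i\geq2$, then $\FF\otimes\FF$ is $IT(0)$.
\end{enumerate}
\end{corollary}

\subsection{The threshold $\beta$}\label{threshold}

The number $\beta(A,\pol)$ is the infimum of the positive fractions $a/b$ for which $\mu_b^*\II\otimes L^{ab}$ is $IT(0)$. It is at most $1$, and this sheaf is $IT(0)$ for all positive integers $a,b$ with $a/b>\beta(A,\pol)$ (see \cite[\S8]{jp} and \cite[\S3]{ca1}). The threshold is needed only in case (2) of Theorem \ref{main}, and only when $Y$ is not a point.

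\section{Proof of Theorem \ref{main}}\label{proof}

The hypothesis $m>\frac{p+2}{2}$ says that $p\leq2m-3$, and it forces $m\geq2$. We deduce the theorem from two propositions, which are proved afterwards.

\begin{proposition}\label{vanishing}
Let $a,b$ be positive integers with $a/b<m$ and $b$ invertible in $\K$. Put
\[
D=V^1(\mu_b^*\II\otimes L^{ab}),\qquad F=\mu_b^*M\otimes L^{2ab},
\]
and assume that $D\neq\Ad$. Then $V^i(F)=\emptyset$ for $i\geq2$, and
\[
V^1(F)\subseteq\{\alpha\in\Ad\mid\codim\big(D\cap(\alpha-D)\big)\leq1\}.
\]
\end{proposition}

\begin{proposition}\label{product}
Let $(A,\pol)=(E,\pol_E)\times(Y,\pol_Y)$, where $E$ is an elliptic curve, and let $0\leq p\leq2m-3$. If $(Y,\pol_Y)$ has the property $(T_p)$, then so does $(A,\pol)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
In cases (1) and (2) we prove $(T_p)$.

(1) By Proposition \ref{product} and the case of a point, we may assume that $g>0$ and that $(A,\pol)$ has no elliptic direct factor. Apply Proposition \ref{vanishing} with $a=b=1$. Here $D$ is the image under $\phi_L$ of the base locus of $L$. By Lemma \ref{split}, no divisorial component of $D$ is a translate of an abelian subvariety. So the stabilizer of each such component has dimension at most $g-2$.

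If $\alpha\in V^1(F)$, then $D_1=\alpha-D_2$ for two divisorial components $D_1,D_2$ of $D$. For given $D_1$ and $D_2$, these $\alpha$ lie in a single coset of the stabilizer of $D_1$. Hence $\codim V^1(F)\geq2$. In particular $F$ is $GV$, and $F^{\otimes2}$ is $IT(0)$ by Corollary \ref{tensor}(2).

For $1\leq j\leq p+1\leq m$ and $h\geq1$, we have $M^{\otimes j}\otimes\HH^h=F^{\otimes j}\otimes Q$, where $Q$ is a line bundle of class $2(mh-j)\pol$. Either $Q$ is ample, hence $IT(0)$, or else $j=m\geq2$ and $Q$ is algebraically trivial, so that $F^{\otimes2}\otimes Q$ is $IT(0)$. In both cases $F^{\otimes j}\otimes Q$ is $IT(0)$ by Corollary \ref{tensor}(1), and Lemma \ref{criterion} applies.

(2) In the same way we may assume that $A=Y$ and that this is not a point. Choose $a,b$ with $b$ invertible in $\K$ and $\beta(A,\pol)<a/b<m/(p+1)$. Then $D=\emptyset$ in Proposition \ref{vanishing}, so $F$ is $IT(0)$. For $j\leq p+1$ and $h\geq 1$, we have $\mu_b^*(M^{\otimes j}\otimes\HH^h)=F^{\otimes j}\otimes Q$ with $Q$ of class $2b(mhb-ja)\pol$, which is ample. So this bundle is $IT(0)$. As $\OO_A$ is a direct summand of $\mu_{b*}\OO_A$, the hypothesis of Lemma \ref{criterion} holds.

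(3) Consider an abelian scheme over an irreducible variety, with a polarization $\lambda$ and Poincar\'e bundle $\mathcal P$. The bundles $\HH$ on the fibres are the restrictions of $(1,\lambda)^*\mathcal P^m$. So the spaces $H^0(A,\HH^q)_+$ form vector bundles on the base, and each $\dim K_{i,q}$ is upper semicontinuous. The positive powers of $G^m$ have no higher cohomology, so $K_{i,q}=0$ for $q>g+1$ by Castelnuovo--Mumford regularity. Thus $(N_p)$ is an open condition on the base, and by (2) it holds at some point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanishing}]
The first assertion follows from \eqref{kernel}. For the second, fix $\alpha$ with $\codim(D\cap(\alpha-D))\geq2$, and put $\FF=\mu_b^*\II\otimes L^{ab}$.

Use Lemma \ref{summand}, flat base change on the first factor, and the splitting of $\OO_A\to\mu_{b*}\OO_A$ on the second. They show that $H^1(A,F\otimes P_\alpha)$ is a direct summand of the $H^1$ of
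\[
(\mu_b\times\mu_b)^*(\JJ\otimes p_2^*\HH)\otimes p_1^*(L^{2ab}\otimes P_\alpha)
\;\simeq\;\xi^*(\FF\boxtimes\FF)\otimes(P_\alpha\boxtimes L').
\]
The isomorphism comes from \eqref{xi}, with $L'=\mu_b^*\HH\otimes(L\otimes\iota^*L)^{-ab}$. This line bundle has class $2b(mb-a)\pol$, so it is ample.

We check that Lemma \ref{parseval} applies to the two factors on the right. The set $-V^l(P_\alpha\boxtimes L')$ equals $\{\alpha\}\times\Ad$ for $0\leq l\leq g$, and is empty for $l>g$. Since $\deg\xi$ is invertible in $\K$, we have
\[
V^k\big(\xi^*(\FF\boxtimes\FF)\big)=\widehat\xi\,\big(V^k(\FF\boxtimes\FF)\big),\qquad\widehat\xi(\gamma,\gamma')=(\gamma+\gamma',\gamma-\gamma').
\]
The intersection of this set with $\{\alpha\}\times\Ad$ is the image, under a finite map, of
\[
\Sigma_k=\{\gamma\in\Ad\mid(\gamma,\alpha-\gamma)\in V^k(\FF\boxtimes\FF)\}.
\]
Now $V^i(\FF)=\emptyset$ for $i\geq2$, because $\FF$ has finite colength in an ample line bundle. The K\"unneth formula then gives
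\[
\Sigma_1\subseteq D\cup(\alpha-D),\qquad\Sigma_2=D\cap(\alpha-D),\qquad\Sigma_k=\emptyset\ \text{ for }k\geq3 .
\]
So $\Sigma_k$ has codimension at least $k$ in $\Ad$, and the intersection has codimension at least $k+g\geq k+l$ in $\Ad\times\Ad$. By Lemma \ref{parseval}, $\alpha\notin V^1(F)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{product}]
Fix $B$, and let $S$ be the graded algebra with involution given by $S_0=\K$ and $S_q=H^0(Y,\HH_Y^q)\otimes B$ for $q\geq1$. Let $\rho\colon E\to\PP^1$ be the quotient by the inversion. Then $\HH_E=\rho^*\OO(d)$ with $d=m\deg\pol_E\geq m$. The even and odd parts of $\rho_*\OO_E$ are $\OO$ and $\OO(-2)$, and the product of two odd elements is given by the branch quartic $\delta\in H^0(\PP^1,\OO(4))$. The vector bundles
\[
\RR_q=(S_q\otimes\rho_*\HH_E^q)_+=\big(S_{q,+}\otimes\OO(dq)\big)\oplus\big(S_{q,-}\otimes\OO(dq-2)\big)
\]
form a graded algebra on $\PP^1$, with $H^0(\RR_q)=R(A,B)_q$ and $H^1(\RR_q)=0$. Consider its Koszul complexes
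\[
\KK_n\colon\qquad\wedge^n\RR_1\to\wedge^{n-1}\RR_1\otimes\RR_1\to\cdots\to\RR_n ,
\]
placed in degrees $0,\dots,n$. Let $t$ be an odd variable, and put $\overline R=R(Y,B[t]/(t^2))$. By hypothesis, $\overline R$ has the property $(N_p)$.

\begin{claim}\label{minimal}
The complex $\KK_n$ is homotopy equivalent to a complex $\KK'_n$ whose term of degree $q$ is a direct sum of $\dim K_{n-q,q}(\overline R)$ line bundles, each of degree at least $n(d-2)$.
\end{claim}

Granting the Claim, we show that $K_{i,q}(R(A,B))=0$ for $i\leq p$ and $q\geq2$. Put $W=H^0(\RR_1)$. As $H^1(\RR_k)=0$ for all $k$, this group is the $q$-th hypercohomology of the complex on $\PP^1$ whose term of degree $k$ is $\wedge^{i+q-k}W\otimes\RR_k$.

Since $d\geq2$, the evaluation map $W\otimes\OO\to\RR_1$ is onto, and its kernel $\NN$ is a direct sum of copies of $\OO(-1)$. The Koszul differential is contraction with this evaluation map. It therefore preserves the filtration of $\wedge^\bullet W\otimes\OO$ by the exterior powers of $\NN$, and the graded pieces of our complex are
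\[
\wedge^e\NN\otimes\KK_n,\qquad e+n=i+q,\quad e,n\geq 0 .
\]
So it suffices to prove, for these $e$ and $n$, that
\[
H^0\big(\PP^1,(\KK'_n)^q(-e)\big)=0\qquad\text{and}\qquad H^1\big(\PP^1,(\KK'_n)^{q-1}(-e)\big)=0 .
\]

The first vanishing holds because $n-q\leq i\leq p$, so that $(\KK'_n)^q=0$. If $n\leq q-1$, then $(\KK'_n)^{q-1}=0$ as well, because $K_{0,q-1}(\overline R)=0$. If $n\geq q$, then $n\geq2$ and $e\leq i\leq2m-3$. In this case every summand of $(\KK'_n)^{q-1}(-e)$ has degree at least
\[
2(m-2)-(2m-3)=-1,
\]
and hence has no $H^1$.
\end{proof}

\begin{proof}[Proof of Claim \ref{minimal}]
Put $\Lambda=\K[t^2]$, and call the degree in $t$ the \emph{weight}. The modules
\[
\widetilde R_q=(S_q\otimes\K[t])_+=(S_{q,+}\otimes\Lambda)\oplus(S_{q,-}\otimes t\Lambda)
\]
are free over $\Lambda$ with generators of weight $0$ or $1$. They form a $\Lambda$-algebra whose reduction modulo $t^2$ is $\overline R$. Its Koszul complex $\widetilde K_n$, with terms $\wedge^{n-q}_\Lambda\widetilde R_1\otimes_\Lambda\widetilde R_q$, consists of weight-graded free $\Lambda$-modules with generators of weight at most $n$.

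Split off contractible summands $\Lambda\xrightarrow{\sim}\Lambda$, compatibly with weights, until the differentials vanish modulo $t^2$. In the remaining summand $\widetilde K'_n$, the term of degree $q$ has rank $\dim K_{n-q,q}(\overline R)$, and its generators still have weight at most $n$.

Now replace each generator of weight $w$ by the line bundle $\OO(nd-2w)$, and replace $t^2$ by $\delta$ in all matrices. This is an additive functor from weight-graded free $\Lambda$-modules to vector bundles on $\PP^1$, and it takes $\widetilde K_n$ to $\KK_n$. The image of $\widetilde K'_n$ is the required complex.
\end{proof}

\begin{remark}\label{sharp}
In Proposition \ref{product}, take $\deg\pol_E=1$ and $\dim Y>0$, and let $y\in Y$ be a point that is not $2$-torsion. The image of $E\times\{y\}$ in $\KA$ is an elliptic curve of degree $2m$. It is cut out set-theoretically by linear forms, because $H^0(Y,\HH_Y)_+$ embeds $\mathrm K(Y)$. A general hyperplane of its span has dimension at most $2m-2$, and meets $\KA$ in a finite scheme of length at least $2m$.

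Under $(N_p)$ with $p\geq1$, a finite intersection with a linear space of dimension $k\leq p$ has length at most $k+1$ \cite[Theorem 1.1]{eghp}. Hence $G^m$ does not have the property $(N_{2m-2})$.
\end{remark}

\section{The error in \cite{ca2}}\label{gap}

The proof of \eqref{statement} in \cite{ca2} is reduced to Lemma 5.4 there. In our notation, that lemma states that the $\mathbb Q$-twisted bundle $M\langle\frac1{p+1}\HH\rangle$ is $IT(0)$ whenever $m>\frac{p+2}{2}$. The property $IT(0)$ persists when the twist is increased. So for $m\leq p+1$, the lemma would imply that $M\langle\frac1m\HH\rangle=M\otimes\pi^*G$ is $IT(0)$. This is false.

\begin{proposition}
If $g\geq1$ and $\pol$ is principal, then $H^1(A,M\otimes\pi^*G)\neq0$ for every $m\geq2$.
\end{proposition}

\begin{proof}
By \eqref{kernel}, this group is the cokernel of the multiplication map
\[
H^0(A,\pi^*G^m)_+\otimes H^0(A,\pi^*G)\to H^0(A,\pi^*G^{m+1}).
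\]
For $k\geq 1$, the odd part of $H^0(A,\pi^*G^k)$ has dimension $\frac12\big((2k)^g-2^g\big)$, by Mumford's inverse formula \cite[\S3]{m1}. It is zero for $k=1$ and nonzero for $k=m+1$. So the image consists of even sections, and the map is not onto.
\end{proof}

The faulty step is the square displayed after (5.11) in \cite{ca2}, which does not commute. Its right-hand arrow translates every factor of a product of sections, whereas its left-hand arrow leaves the first $m-1$ factors unchanged.

The strategy cannot be repaired by working on $\KA$ itself, because its goal \cite[(5.3)]{ca2} is also false. That goal is the vanishing of $H^1(\KA,M_H^{\otimes(p+1)}\otimes H^h)$ for $h\geq1$, where $H=G^m$ and $M_H$ is its kernel bundle. Take $g=1$, so that $\KA=\PP^1$, and take $G=\OO(1)$, $m=4$ and $p=5$. Then $M_H=\OO(-1)^{\oplus4}$, and $M_H^{\otimes6}\otimes H$ is a direct sum of copies of $\OO(-2)$, which has nonzero $H^1$. This is why the proof of Proposition \ref{product} works with the Koszul complex directly.

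\end{document}
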